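\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dip}{\upsilon}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\per}{\ell}
\newcommand{\inds}{\mathcal{I}}
\newcommand{\To}{\mathcal{T}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic multi-peakons and cyclic shifts]{The inverse spectral problem for periodic multi-peakons via cyclic shifts of the monodromy matrix}
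\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eckhardt and Kostenko that the periodic conservative multi-peakon profiles with a given Floquet discriminant are parametrized by a torus of Dirichlet divisors.
In place of Weyl--Titchmarsh functions and continued fractions, we use one partial fraction expansion, applied to the cyclic shifts of a matrix product.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\begin{equation}
 u_{t} -u_{xxt}  = 2u_x u_{xx} - 3uu_x + u u_{xxx}
\end{equation}
is an integrable model for shallow water waves \cite{CH}.
Its solutions may break in finite time \cite{CE}, but they can be continued without loss of energy if one keeps track of an energy measure $\mu$ along with $u$; see \cite{BC,HR}.
For such conservative solutions, Eckhardt and Kostenko \cite{EK14}, building on work of Krein and Langer \cite{KL}, introduced the isospectral problem
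\begin{align}\label{eqnDE}
 -f'' + \frac{1}{4} f = z\,\omega f + z^2 \dip f.
\end{align}
Here $\omega=u-u_{xx}$, and the measure $\dip$ records the energy that concentrates when a wave breaks.

The periodic inverse problem for~\eqref{eqnDE} was first studied for $\dip=0$ and regular positive $\omega$; see \cite{Co,Ko}.
For periodic multi-peakons, where $\omega$ is a sum of point masses, the reconstruction from spectral data was carried out in \cite{ACFHM,BSS}.
The complete solution, which also says which data occur, is due to Eckhardt and Kostenko \cite{EK}.
It is set in the following phase space, in which the period $\per>0$ is fixed.

\begin{definition}
The set $\Pe$ is formed by the pairs $(u,\mu)$ of a real $\per$-periodic function $u\in H^1_\loc(\R)$ and an $\per$-periodic Borel measure $\mu$ for which
\begin{align*}
 \omega & = u-u'', & \dip & = \mu - (u^2+u'^2)\,dx
\end{align*}
have discrete support and $\dip$ is non-negative.
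\end{definition}

Thus $\omega$ and $\dip$ are periodic sums of point masses, with real and non-negative weights respectively.
Any two such sums come from exactly one pair in $\Pe$, with $u=\frac12\E^{-|\cdot|}*\omega$.

The main result of \cite{EK} (Theorem~5.4 and Corollary~5.6 there) states that the Dirichlet divisors identify each isospectral subset of $\Pe$ with a torus.
Its proof passes through the inverse Dirichlet problem.
A Weyl--Titchmarsh function is expanded both as a continued fraction and in terms of norming constants.
The decisive point, that the recovered points are correctly ordered and that $\dip$ is non-negative, comes from a theorem on continued fractions of rational Herglotz--Nevanlinna functions, quoted from \cite{Eck,EKmom}.

The purpose of this article is to prove the same result (Theorem~\ref{thmMain} and Corollary~\ref{corMain}) without any of these ingredients.
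The spectral data determine a candidate for the monodromy matrix by interpolation.
This matrix factors into shears for purely algebraic reasons, and one only has to see that the shears belong to a pair in $\Pe$.
Here periodicity helps.
The cyclic shifts of the product are conjugate to one another, so at each zero of the discriminant they all rotate the plane in the same direction.
Hence they all have partial fraction expansions with positive weights.
Positivity of the total weight orders the peakons, and positivity of the second moment gives $\dip\geq0$.
No positivity property has to be carried through an induction.

To our knowledge, this use of cyclic shifts is new. The other steps are not, although we prove all of them.
The factorization in Lemma~\ref{lemFac} is a form of Nagao's theorem \cite{Na}. It can be found in \cite{ADL,KW} and, with essentially the proof given here, in \cite{Re}.
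Proposition~\ref{propDir} condenses the direct theory in \cite[Section~3]{EK}.
The interpolation in Lemma~\ref{lemInt} is of the kind familiar from periodic Jacobi matrices and hyperelliptic curves \cite{vM,Mu}, and polynomial monodromy matrices also underlie Derevyagin's work \cite{De} on periodic generalized Jacobi matrices.
The direction of rotation mentioned above is Krein's signature of a Floquet multiplier \cite{YS}.

\subsection*{Notation}
Polynomials have real coefficients, and a dot denotes the derivative with respect to $z$.
The degree of a polynomial vector or matrix is the largest degree of its entries.
Vectors are columns, $e=(0,1)^\top$, and $[v,w]$ is the determinant of the matrix with columns $v$ and $w$.
Thus $[Gv,Gw]=[v,w]$ if $\det G=1$, and the linear map $w\mapsto[w,v]y$ has trace $[y,v]$.
We put $1/(\pm\infty)=0$.

\section{Floquet theory}

Fix a base point $a\in\R$.
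A pair in $\Pe$ amounts to a list of $N\geq0$ points and nonzero polynomials
\begin{align}\label{eqnData}
 a\leq x_1<\dots<x_N<a+\per, \qquad p_n(z) = z\,\omega_n+z^2\dip_n, \quad \omega_n\in\R,~\dip_n\geq0,
\end{align}
where $\omega_n$ and $\dip_n$ are the masses of $\omega$ and $\dip$ at $x_n$.
A solution of~\eqref{eqnDE} is a continuous function $f$ that satisfies $f''=f/4$ except at the points $x\in x_n+\per\Z$, where $f'$ jumps by $-p_n(z)f(x)$.
We take $f'$ to be left-continuous.
The {\em monodromy matrix} $M$ and the {\em Floquet discriminant} are given by
\begin{align*}
 \begin{pmatrix} f(a+\per)\\ f'(a+\per)\end{pmatrix} & = M(z)\begin{pmatrix} f(a)\\ f'(a)\end{pmatrix}, &
 M & = \begin{pmatrix} A & B\\ C & D\end{pmatrix}, &
 \Delta & = \frac{\tr M}{2}.
\end{align*}
In the notation of \cite{EK}, the entries $B$ and $D$ are $s(\,\cdot\,,a+\per)$ and $s'(\,\cdot\,,a+\per)$.

For a nonzero vector $v\in\R^2$ and a polynomial $p$, define the {\em shear} $T(v,p)$ by
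\begin{align*}
 T(v,p)w = w - p\,[w,v]\,v.
\end{align*}
It has determinant one and fixes $v$. For real $c\neq0$ and $G\in\mathrm{SL}_2(\R)$, we have
\begin{align}\label{eqnRules}
\begin{gathered}
 T(v,p)T(v,q)=T(v,p+q), \qquad T(cv,p)=T(v,c^2p), \\ GT(v,p)G^{-1}=T(Gv,p).
\end{gathered}
\end{align}
Passing the point $x_n$ multiplies $(f,f')^\top$ by $T(e,p_n)$, and passing an interval of length $t$ without masses multiplies it by
\begin{align*}
 E(t) = \begin{pmatrix} \cosh(t/2) & 2\sinh(t/2) \\ \frac12\sinh(t/2) & \cosh(t/2) \end{pmatrix}.
\end{align*}
These matrices form a one-parameter subgroup of $\mathrm{SL}_2(\R)$. With the vectors
\begin{align}\label{eqnv}
 v(x) & = E(a-x)e = \begin{pmatrix} 2\sinh\frac{a-x}{2} \\[2pt] \cosh\frac{a-x}{2}\end{pmatrix}, & [v(x),v(y)] & = 2\sinh\frac{y-x}{2},
\end{align}
the last rule in~\eqref{eqnRules} therefore gives
\begin{align}\label{eqnProd}
 M = E(\per)\, T(v(x_N),p_N)\cdots T(v(x_1),p_1).
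\end{align}
In particular, $\det M=1$ and $M(0)=E(\per)$.

We call a product $T(v_N,p_N)\cdots T(v_1,p_1)$ {\em reduced} if the $p_n$ are nonzero polynomials that vanish at zero and no two consecutive vectors $v_n$ are parallel.
The product of shears in~\eqref{eqnProd} is reduced by~\eqref{eqnv}.

\begin{lemma}\label{lemFac}
\begin{enumerate}
\item A nonempty reduced product has degree $\sum_n\deg p_n$, and its leading coefficient is a nonzero multiple of $w\mapsto[w,v_1]v_N$.
\item Every polynomial matrix $W$ with $\det W=1$ and $W(0)=I$ is a (possibly empty) reduced product, and its factors are unique.
\end{enumerate}
\end{lemma}

\begin{proof}
When the product is multiplied out, the only term of top degree is
\begin{align*}
 w\mapsto (-1)^N p_1\cdots p_N\, [w,v_1][v_1,v_2]\cdots[v_{N-1},v_N]\,v_N,
\end{align*}
which proves~(i).

Let $W$ be as in~(ii), of degree $k\geq1$.
Its leading coefficient is singular, since $\det W$ is constant.
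Choose $v\neq0$ in its kernel and $w$ with $[w,v]=1$.
Then $Ww$ has degree $k$, and $Wv$ has some degree $j<k$.
Because $[Ww,Wv]=1$, the leading coefficients of these two vectors are parallel.
So for a suitable $p(z)=cz^{k-j}$, both $WT(v,p)w=Ww-pWv$ and $WT(v,p)v=Wv$ have degree less than $k$.
By induction on $k$, the matrix $W$ is a product of shears that equal $I$ at zero.
Merging neighbors with parallel vectors by~\eqref{eqnRules} and deleting trivial factors makes this product reduced.

By~(i), a reduced product determines whether it is empty and, if it is not, the line $\R v_1$.
So if two nonempty reduced products agree, their rightmost factors can be written as $T(v,p)$ and $T(v,q)$ with the same $v$.
Multiply both products by $T(v,-q)$ from the right.
If $p\neq q$, then the first becomes a reduced product whose rightmost vector is $v$, while the second becomes empty or has a rightmost vector not parallel to $v$.
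This is impossible, so the rightmost factors agree, and we cancel them and repeat.
\end{proof}

Next we describe the spectral data of \cite{EK}.
A polynomial $\Delta$ is called {\em admissible} if $\Delta(0)=\cosh(\per/2)$, all its zeros are real and simple, and $|\Delta|\geq1$ wherever $\dot\Delta$ vanishes.
Let $d$ be its degree, and label its zeros as
\begin{align*}
 z_{-I_-}<\dots<z_{-1}<0<z_1<\dots<z_{I_+},
\end{align*}
with index set $\inds$.
They cut $\R$ into $d+1$ open intervals, one of which contains the origin.
The others are denoted by $J_i$, $i\in\inds$, where $z_i$ is the endpoint of $J_i$ nearer to the origin.
If $d\geq1$, then by Rolle's theorem $\dot\Delta$ has one zero in each bounded interval and no further zeros.
Hence the {\em gap}
\begin{align*}
 \Gamma_i=\{z\in J_i : |\Delta(z)|\geq1\}
\end{align*}
is a nonempty closed interval, possibly a single point.
If $J_i$ is unbounded, then we add its endpoint $\pm\infty$ to $\Gamma_i$.
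With the convention $\Delta(\pm\infty)=1$, we set
\begin{align*}
 \To & =\prod_{i\in\inds}\To_i, & \To_i & =\{(\kappa,\zeta)\in\Gamma_i\times\R : \zeta^2=\Delta(\kappa)^2-1\}.
\end{align*}
Each $\To_i$ is a point or a circle (for an unbounded gap, the two branches are joined at infinity), so $\To$ is a torus.

\section{Dirichlet spectrum}

The Dirichlet eigenvalues of~\eqref{eqnDE} on $[a,a+\per)$ are the zeros of $B$.
The following is all we need to know about them.

\begin{proposition}\label{propDir}
If a pair in $\Pe$ has the admissible Floquet discriminant $\Delta$, then $\deg D\leq\deg B$ and there are unique $\kappa_i\in\Gamma_i$ such that
\begin{align}\label{eqnB}
 B(z) = 2\sinh(\per/2)\prod_{i\in\inds}\biggl(1-\frac{z}{\kappa_i}\biggr).
\end{align}
\end{proposition}

\begin{proof}
We have $(B,D)^\top=Me$.
If $x_1=a$, then the rightmost shear in~\eqref{eqnProd} fixes $e$ and can be omitted.
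If no shear remains, then $Me=E(\per)e$.
Otherwise, by Lemma~\ref{lemFac}~(i), the leading coefficient of $Me$ is a nonzero multiple of $E(\per)v(x_N)=v(x_N-\per)$.
In both cases its first entry is nonzero, so that $\deg D\leq\deg B$.

Let $\im z>0$, let $f$ be a nontrivial solution, and put $\Phi=\im(\bar z\bar f f')$.
Between the masses we have $\Phi'=-(|f'|^2+|f|^2/4)\im z<0$, and at $x_n$ the function $\Phi$ jumps by $-\dip_n|zf(x_n)|^2\im z\leq0$.
Hence
\begin{align}\label{eqnPhi}
 \Phi(a+\per)<\Phi(a).
\end{align}
This excludes $f(a)=f(a+\per)=0$, so $B(z)\neq0$, and we may choose $f$ with $f(a)=1$ and $f(a+\per)=\I$.
Then $f'(a)=(\I-A)/B$ and $f'(a+\per)=(\I D-1)/B$, and~\eqref{eqnPhi} reads $\im(2\bar z\Delta/B)<0$.
Thus the real rational function $h=zB/\Delta$ maps the upper half-plane into itself.
It follows that its zeros are real and that $\dot h>0$ on $\R$ away from the poles, because $h(z)-h(x)\sim c(z-x)^k$ at a real point $x$ forces $k=1$ and $c>0$.

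At a zero of $B$ we have $AD=1$, and hence $|\Delta|\geq1$.
So there is no cancellation in $h$, and its poles are exactly the $z_i$.
As $h$ increases between them, the polynomial $zB$ has exactly one zero in each bounded $J_i$, at most one in each unbounded $J_i$, and no other zero except the origin.
These zeros are simple, and the one in $J_i$ lies in $\Gamma_i$.
We call it $\kappa_i$, and we let $\kappa_i$ be the infinite point of $\Gamma_i$ if there is none.
Since $B(0)=2\sinh(\per/2)$, this gives~\eqref{eqnB}.
\end{proof}

The {\em Dirichlet divisors} of the pair are the points $\hat\kappa_i=(\kappa_i,\zeta_i)$, where $\zeta_i=0$ if $\kappa_i$ is infinite and otherwise
\begin{align}\label{eqnD}
 D(\kappa_i) = \Delta(\kappa_i)-\zeta_i.
\end{align}
In the latter case $\zeta_i^2=\Delta(\kappa_i)^2-A(\kappa_i)D(\kappa_i)=\Delta(\kappa_i)^2-1$, so that $\hat\kappa=(\hat\kappa_i)_{i\in\inds}$ belongs to $\To$.

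\begin{remark}
Although we will not need this, every Floquet discriminant is admissible.
If $\Delta(z)\in[-1,1]$, then $M(z)$ has an eigenvalue of modulus one, so $z$ is real by~\eqref{eqnPhi} and complex conjugation.
This also rules out critical values in $(-1,1)$, since $\Delta$ takes real values at some non-real points arbitrarily close to a critical point.
\end{remark}

\section{Inverse spectral problem}

Let $\Delta$ be an admissible polynomial of degree $d$, and fix $\hat\kappa=(\kappa_i,\zeta_i)_{i\in\inds}$ in $\To$.
There is only one candidate for the monodromy matrix.

\begin{lemma}\label{lemInt}
There is exactly one polynomial matrix $M=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$ with
\begin{align*}
 \det M & =1, & \tr M & =2\Delta, & M(0) & =E(\per), & \deg D & \leq\deg B,
\end{align*}
that satisfies~\eqref{eqnB} and, for all finite $\kappa_i$, also~\eqref{eqnD}.
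It has degree $d$.
\end{lemma}

\begin{proof}
The entry $B$ is given, and its zeros are simple and nonzero.
The values of $D$ are prescribed at these zeros and at the origin, so Lagrange interpolation yields exactly one $D$ with $\deg D\leq\deg B$.
We must then take $A=2\Delta-D$ and $C=(AD-1)/B$.
The latter is a polynomial, because $AD=\Delta^2-\zeta_i^2=1$ at each finite $\kappa_i$.
The values at zero are those of $E(\per)$.
From $\deg D\leq\deg B\leq d$ we see that $A$ and $C$ have degree at most $d$ as well, and the trace has degree $d$.
\end{proof}

From now on, $M$ denotes this matrix.
The next lemma is the only source of positivity in the construction.

\begin{lemma}\label{lemPos}
Suppose that $d\geq1$ and that $G$ is a polynomial matrix with $\det G=1$ for which $GMG^{-1}$ has degree $d$.
For every nonzero $w\in\R^2$, the polynomial $b=[GMG^{-1}w,w]$ satisfies
\begin{align}\label{eqnExp}
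 \frac{b(z)}{\Delta(z)} = \beta-\frac{m_1}{z}-\frac{m_2}{z^2}+\OO(z^{-3}), \quad z\to\infty,
\end{align}
with $\beta<b(0)/\Delta(0)$ and $m_2>0$.
\end{lemma}

\begin{proof}
Since $\deg b\leq d$, there is a partial fraction expansion
\begin{align*}
 \frac{b(z)}{\Delta(z)} & =\beta+\sum_{i\in\inds}\frac{\beta_i}{1-z/z_i}, & \beta_i & =-\frac{b(z_i)}{z_i\dot\Delta(z_i)}.
\end{align*}
It gives $b(0)/\Delta(0)=\beta+\sum_i\beta_i$ as well as~\eqref{eqnExp} with $m_k=\sum_i\beta_iz_i^k$.
So it suffices to show that every $\beta_i$ is positive.

The real matrix $M(z_i)$ has trace zero and determinant one, and hence no real eigenvector.
Therefore $[M(z_i)y,y]$ has constant sign for $y$ in the connected set $\R^2\setminus\{0\}$.
Taking $y=G(z_i)^{-1}w$ and $y=e$, we see that $b(z_i)$ has the sign of $B(z_i)$.
Now by~\eqref{eqnB},
\begin{align*}
 -\frac{B(z_i)}{z_i\dot\Delta(z_i)} = 2\tanh(\per/2)\biggl(1-\frac{z_i}{\kappa_i}\biggr)\prod_{j\neq i}\frac{1-z_i/\kappa_j}{1-z_i/z_j}.
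\end{align*}
Every factor on the right is positive, because $0\leq z_i/\kappa_i<1$ and because $z_i$ does not lie between $z_j$ and $\kappa_j$, which have the same sign.
\end{proof}

\begin{theorem}[Eckhardt--Kostenko]\label{thmMain}
Let $\Delta$ be admissible and $\hat\kappa\in\To$.
Then exactly one pair $(u,\mu)$ in $\Pe$ has Floquet discriminant $\Delta$ and Dirichlet divisors $\hat\kappa$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propDir} and Lemma~\ref{lemInt}, a pair has these spectral data if and only if its monodromy matrix is $M$.

{\em Existence.}
If $d=0$, then $M=E(\per)$ belongs to the pair $(0,0)$, so let $d\geq1$.
Lemma~\ref{lemFac} gives
\begin{align*}
 M=E(\per)\,T_N\cdots T_1, \qquad T_n=T(v_n,p_n),
\end{align*}
with a nonempty reduced product.
We have to show that this is of the form~\eqref{eqnProd} with data as in~\eqref{eqnData}.

\smallskip
{\em Step 1: Cyclic shifts.}
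Extend the factors to all $n\in\Z$ by $v_{n+N}=E(-\per)v_n$ and $p_{n+N}=p_n$, and put
\begin{align*}
 M_n=E(\per)\,T_{n+N-1}\cdots T_n.
\end{align*}
Then $M_1=M$ and $M_n(0)=E(\per)$.
Since $E(\per)T_{n+N}=T_nE(\per)$, we have $M_{n+1}=T_nM_nT_n^{-1}$, so all $M_n$ are conjugate to $M$ and have trace $2\Delta$.

By Lemma~\ref{lemFac}~(i), the leading coefficient of $M$ is a multiple of $w\mapsto[w,v_1]v_0$.
Its trace is nonzero because $\deg M=\deg\Delta$, and so $[v_0,v_1]\neq0$.
Hence the product of shears in every $M_n$ is reduced.
Thus $M_n$ has degree $d$, so that Lemma~\ref{lemPos} applies to it, and
\begin{align}\label{eqnLim}
 \lim_{z\to\infty}\frac{M_n(z)w}{\Delta(z)} = \frac{2[w,v_n]}{[v_{n-1},v_n]}\,v_{n-1},
\end{align}
where the constant is fixed by the trace.

\smallskip
{\em Step 2: Positions.}
For $b=[M_nw,w]$ with $w=(w_1,w_2)^\top\neq0$, the inequality $\beta<b(0)/\Delta(0)$ in Lemma~\ref{lemPos} reads
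\begin{align}\label{eqnKey}
 \frac{[v_{n-1},w][w,v_n]}{[v_{n-1},v_n]} < \tanh(\per/2)\biggl(w_2^2-\frac{w_1^2}{4}\biggr).
\end{align}
For $w=v_n$ the left-hand side vanishes, so the right-hand side is positive.
By~\eqref{eqnv}, this means that $v_n$ is a multiple of $v(x_n)$ for a unique $x_n\in\R$.
After rescaling $p_n$ by means of~\eqref{eqnRules}, we may assume that $v_n=v(x_n)$. Note that $x_{n+N}=x_n+\per$.

For $w=(2,1)^\top$ the right-hand side of~\eqref{eqnKey} vanishes.
The numerator on the left is negative, since $[w,v(x)]=2\E^{(x-a)/2}$ for all $x$.
Hence $[v_{n-1},v_n]>0$, that is, $x_{n-1}<x_n$.

It remains to locate $a$.
Applying~\eqref{eqnLim} with $n=1$ and $w=e=v(a)$, and then~\eqref{eqnB}, we get
\begin{align*}
 \frac{2[v(x_0),v(a)][v(a),v(x_1)]}{[v(x_0),v(x_1)]} = \lim_{z\to\infty}\frac{B(z)}{\Delta(z)} = 2\tanh(\per/2)\prod_{i\in\inds}\frac{z_i}{\kappa_i}\geq0,
\end{align*}
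so that $x_0\leq a\leq x_1$.
If $x_0=a$, then~\eqref{eqnLim} would give $(B,D)/\Delta\to(0,2)$, contrary to $\deg D\leq\deg B$.
Therefore $a\leq x_1<\dots<x_N=x_0+\per<a+\per$.

\smallskip
{\em Step 3: Weights.}
Write $M_n=RT_n$, where $R=E(\per)T_{n+N-1}\cdots T_{n+1}$ has degree $d-\deg p_n<d$.
With $b=[M_nv_n,v_n]=[Rv_n,v_n]$, taking traces gives
\begin{align*}
 2\Delta=\tr R-p_nb.
\end{align*}
Hence $p_nb/\Delta\to-2$ as $z\to\infty$, and in particular $\beta=0$ in~\eqref{eqnExp}.
If $m_1\neq0$, then $p_n$ has degree one.
If $m_1=0$, then $p_n$ has degree two and leading coefficient $2/m_2>0$.
As $p_n(0)=0$, in both cases $p_n(z)=z\,\omega_n+z^2\dip_n$ with $\dip_n\geq0$.
So the $x_n$ and $p_n$ define a pair in $\Pe$, and its monodromy matrix is $M$ by~\eqref{eqnProd}.

\smallskip
{\em Uniqueness.}
For any pair with monodromy matrix $M$, formula~\eqref{eqnProd} writes $E(-\per)M$ as a reduced product.
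Its factors are unique by Lemma~\ref{lemFac}.
Each factor determines the line $\R v(x_n)$, hence $x_n$ by~\eqref{eqnv}, and then $p_n$.
\end{proof}

\begin{remark}
The moment $m_1=\sum_i\beta_iz_i$ has no sign in general, which is why $\omega$ may be indefinite.
If all zeros of $\Delta$ are positive, then $m_1>0$, and Step~3 gives $\dip_n=0$ and $\omega_n=2/m_1>0$ for all $n$; compare \cite[Remark~5.5]{EK}.
\end{remark}

Finally, let $\mathrm{Iso}(\Delta)$ denote the set of pairs in $\Pe$ with Floquet discriminant $\Delta$.

\begin{corollary}\label{corMain}
For every admissible $\Delta$, the map $(u,\mu)\mapsto\hat\kappa$ is a bijection from $\mathrm{Iso}(\Delta)$ onto the torus $\To$.
\end{corollary}

\begin{proof}
The map is well defined by Proposition~\ref{propDir} and bijective by Theorem~\ref{thmMain}.
\end{proof}

\end{document}
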